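\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\LL{\mathbb{L}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\ok{\overline{k}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Spreading at the critical period for an ignition reaction-diffusion equation with oscillating initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For ignition equations with asymptotically periodic initial data, Giletti and Hamel found a critical period which separates spreading at finite speed from uniform convergence to $1$. We describe the dynamics at that period, in any dimension, when the reaction has a positive slope at the ignition temperature. For every nonnegative perturbation of the periodic datum we compute, to leading order, the time at which each point is invaded. We deduce the optimal exponential decay rate for spreading at the minimal speed, which is always strictly smaller than the previously known sufficient rate. Below it we obtain the exact upper spreading speeds, and in dimension $N\ge2$ isotropic spreading fails for all but finitely many rates. We also determine how the invaded state and the ignition time behave as the period tends to its critical value.
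\end{abstract}

\section{Introduction}

This paper deals with the long-time behavior of the solutions of
\begin{equation}\label{RD}
\partial_tu=\Delta u+f(u)\ \hbox{ in }(0,+\infty)\times\R^N,\qquad u(0,\cdot)=u_0\in L^\infty(\R^N,[0,1]),
\end{equation}
when $u_0$ is a perturbation of a periodic function. The reaction $f$ is Lipschitz-continuous and of ignition type: for some $\theta\in(0,1)$ and $\rho\in(0,1-\theta)$,
\begin{equation}\label{hypf}
\left\{\begin{array}{l}
f=0\hbox{ on }[0,\theta]\cup\{1\},\quad f>0\hbox{ on }(\theta,1),\\[2pt]
f\hbox{ is $C^1$ and nondecreasing on }[\theta,\theta+\rho],\quad f\hbox{ is $C^1$ on $[1-\rho,1]$ and }f'(1)<0.
\end{array}\right.
\end{equation}
Planar fronts connecting $\alpha\in[0,\theta)$ to $1$ have a unique speed $c^*(\alpha)$. Those connecting $\theta$ to $1$ exist for all speeds $c\ge c^*$, and $c^*(\alpha)\uparrow c^*$ as $\alpha\uparrow\theta$, see \cite{AW}. We write
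$$a=f'(\theta^+),\qquad\lambda^*=\frac{c^*-\sqrt{c^{*2}-4a}}{2},$$
so that $\lambda^*c^*=\lambda^{*2}+a$ and $\lambda^*\le\sqrt a\le c^*/2$.

\begin{definition}\label{defspread}
A solution $u$ spreads from $\alpha$ to $1$ with speed $c$ if, as $t\to+\infty$, it tends to $1$ uniformly in $\{|x|\le c't\}$ for each $c'\in[0,c)$, and to $\alpha$ uniformly in $\{|x|\ge c't\}$ for each $c'>c$.
\end{definition}

Hamel and Sire \cite{HS} treated data which oscillate below $\theta$ at infinity, and Giletti and Hamel \cite{GH} data which oscillate around $\theta$. To recall the latter work, fix a $\mathbb Z^N$-periodic function $v_0\in L^\infty(\R^N,[0,1])$ with
\begin{equation}\label{hypv}
\int_{[0,1]^N}v_0<\theta<\mathop{\rm ess\,sup}v_0,
\end{equation}
and a unit vector $\xi$ with positive coordinates. For $\lambda>0$, let $v_\lambda$ be the solution of \eqref{RD} with initial datum $v_0(x_1/(\lambda\xi_1),\dots,x_N/(\lambda\xi_N))$.

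\begin{assumption}\label{assGH}
One has $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$, and $u_0(x)-v_\lambda(0,x)\to0$ as $|x|\to+\infty$.
\end{assumption}

The main theorem of \cite{GH} provides a threshold $L^*\in(0,+\infty)$ with the following properties, under Assumption~\ref{assGH}. If $\lambda<L^*$, then $v_\lambda$ tends uniformly to a constant $\theta_\lambda<\theta$, and $u$ spreads from $\theta_\lambda$ to $1$ with speed $c^*(\theta_\lambda)$. If $\lambda>L^*$, then $v_\lambda$ and $u$ tend uniformly to $1$. For $\lambda=L^*$, it is shown in \cite[Theorem 2.1 and Section 3.2]{GH} that $v_\lambda\to\theta$ uniformly and that
\begin{equation}\label{lowGH}
\lim_{t\to+\infty}\inf_{|x|\le ct}u(t,x)=1\ \hbox{ if }0\le c<c^*,\qquad\liminf_{t\to+\infty}\inf_{|x|\ge ct}u(t,x)\ge\theta\ \hbox{ if }c>c^*.
\end{equation}
The spreading speed is identified there, and equals $c^*$, when $u_0-v_\lambda(0,\cdot)\le Ae^{-\kappa|x|}$ with $\kappa>0$ and $\kappa\ge\lambda^*$. We know of no later result on the critical period.

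Our aim is to complete this picture. From now on,
$$v=v_{L^*},\qquad h=u_0-v(0,\cdot).$$
We denote by $\LL=\prod_iL^*\xi_i\mathbb Z$ the period lattice, by $\mathcal C=\prod_i[0,L^*\xi_i)$ its cell, and by $\T=\R^N/\LL$ the torus. If $a=0$, then $\lambda^*=0$ and \cite{GH} already covers every exponential rate. We consider the other case, and make the following assumption in the whole paper.

\begin{assumption}\label{assa}
One has $a>0$ and $|f(\theta+s)-as|\le s\,\varpi(s)$ for small $s>0$, where $\varpi$ is nondecreasing and $\int_0\varpi(s)^2\,ds/s<+\infty$.
\end{assumption}

The integral condition holds, for instance, if $f'$ is H\"older-continuous on $[\theta,\theta+\rho]$. No KPP condition is imposed, so the minimal front may be pulled or pushed.

Two quantities attached to $v$ enter our results. The first is the decay rate
$$\mu=-\lim_{t\to+\infty}\frac1t\ln\|v(t,\cdot)-\theta\|_\infty,$$
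which will be shown to exist in $(0,+\infty)$. For the second, let $k[b](P)$ be the principal eigenvalue of $\Delta-2P\cdot\nabla+|P|^2+b$ on $\T$, for $b\in L^\infty(\T)$ and $P\in\R^N$, and set
$$K(t,P)=\int_0^tk\big[a\one_{\{v(s,\cdot)>\theta\}}\big](P)\,ds,\qquad\ok(P)=\limsup_{t\to+\infty}\frac{K(t,P)}t.$$
The function $\ok$ is convex and $|P|^2<\ok(P)<|P|^2+a$, by Lemma~\ref{lemk}. Hence, for $e\in S^{N-1}$, the convex function
\begin{equation}\label{defkappa}
r\mapsto\ok(re)+\mu-\Big(c^*+\frac\mu{\lambda^*}\Big)r
\end{equation}
is positive at $0$ and negative at $\lambda^*$. Its unique zero $\kappa^*(e)$ in $(0,\lambda^*)$ is continuous in $e$, and therefore
$$\kappa^*:=\max_{e\in S^{N-1}}\kappa^*(e)\in(0,\lambda^*).$$
We set $c_\kappa(e)=c^*$ if $\kappa\ge\kappa^*(e)$. If $0<\kappa<\kappa^*(e)$, we set
\begin{equation}\label{defc}
c_\kappa(e)=p+\frac ap>c^*,\quad\hbox{where $p\in(\kappa,\lambda^*)$ solves }\ p+\frac{a+\mu}p=\frac{\ok(\kappa e)+\mu}\kappa.
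\end{equation}
Lastly, when $h\ge0$ we measure its size by
$$H(y)=-\ln\Big(\frac1{|\mathcal C|}\int_{y+\mathcal C}h\Big)\in[0,+\infty],\qquad y\in\LL.$$

\begin{theorem}\label{thrate}
{\rm(a)} Suppose that Assumption~$\ref{assGH}$ holds with $\lambda=L^*$, and that $h(x)e^{\kappa|x|}$ is bounded from above for every $\kappa<\kappa^*$. Then $u$ spreads from $\theta$ to $1$ with speed $c^*$.

{\rm(b)} Suppose that $h\ge0$ and $H(y)/|y|\to\kappa\in(0,+\infty)$ as $|y|\to+\infty$. Then the position $X(t,e)=\sup\{x\cdot e:u(t,x)\ge(1+\theta)/2\}$ satisfies
$$\limsup_{t\to+\infty}\frac{X(t,e)}t=c_\kappa(e)\quad\hbox{for every }e\in S^{N-1}.$$
In particular, $u$ does not spread with speed $c^*$ if $\kappa<\kappa^*$.

{\rm(c)} Let $N\ge2$. For all but finitely many $\kappa\in(0,\kappa^*)$, no solution as in {\rm(b)} has a spreading speed in the sense of Definition~$\ref{defspread}$.
\end{theorem}

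An example for (b) and (c) is $h=(1-v(0,\cdot))e^{-\kappa|x|}$. Over the constant background $\theta$, a tail $e^{-\kappa|x|}$ with $\kappa<\lambda^*$ selects the speed $\kappa+a/\kappa>c^*$ \cite{U}, and on this ground the rate $\lambda^*$ is described as optimal in \cite{GH}. Theorem~\ref{thrate} shows that it is not the optimal rate for any individual profile satisfying \eqref{hypv}. Part (c) contrasts with the case $\lambda<L^*$, where spreading is always isotropic. Anisotropic spreading is known to result from a periodic medium \cite{GF} or from an unbounded initial support \cite{GHR,HRo}. Here it is caused by oscillations which vanish exponentially fast.

The mechanism has two stages. While $u-v$ is much smaller than $e^{-\mu t}$, it is amplified only where $v>\theta$, as in a periodic medium. Once it exceeds $e^{-\mu t}$, it is amplified everywhere at the rate $a$. Our main result makes this precise without any decay assumption on $h$. The first stage is described by
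$$K^*(s,d)=\sup_{P\in\R^N}\big(P\cdot d-K(s,P)\big),\qquad J(s,y)=\min_{y_0\in\LL}\big(H(y_0)+K^*(s,y-y_0)\big).$$
We call $(s,y)\in(0,+\infty)\times\R^N$ a \emph{seed} if $J(s,y)\le\mu s$. For the second stage we set, for $d,m\ge0$,
$$\tau(d,m)=\max_{0\le p\le\lambda^*}\frac{m+pd}{p^2+a},\qquad T(x)=\inf_{\hbox{\scriptsize seeds }(s,y)}\big(s+\tau(|x-y|,\mu s)\big).$$

\begin{theorem}\label{thT}
Let $u_0\in L^\infty(\R^N,[0,1])$ be any datum with $h\ge0$ and $h\not\equiv0$. Then, for every $\e\in(0,1)$,
$$\lim_{t\to+\infty}\ \sup_{T(x)\le(1-\e)t}|u(t,x)-1|=0\quad\hbox{and}\quad\lim_{t\to+\infty}\ \sup_{T(x)\ge(1+\e)t}|u(t,x)-\theta|=0,$$
where a supremum over the empty set is $0$.
\end{theorem}

This includes subexponential and irregular tails. For monostable equations, these produce accelerating fronts \cite{HR} and oscillating speeds \cite{HN}; see also \cite{LXZ} for almost periodic KPP equations. Variational formulas for KPP fronts go back to \cite{ES,GF}. Speeds determined by a change of growth rate far ahead of the front appear in \cite{GL,HoS}, and exponentially small thresholds in \cite{MBPS}. In our problem the place where the growth rate changes depends on the solution, and $f$ need not lie below its linearization.

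When the time averages $K(t,\cdot)/t$ converge, the two stages merge into one dispersion relation.

\begin{theorem}\label{thomega}
Suppose that $K(t,P)/t\to k(P)$ as $t\to+\infty$ for all $P$. This is always true if $N=1$, or if $v_0$ depends on one coordinate only. Define
$$\omega(P)=\inf_{\nu>0,\ \nu\lambda^*\ge|P|}\ \max\Big\{k(P)+\mu(1-\nu),\ \frac{|P|^2}\nu+a\nu\Big\}.$$
Then Theorem~$\ref{thT}$ holds with $T$ replaced by
$$T_\infty(x)=\inf_{y\in\LL}\ \sup_{P\in\R^N}\frac{H(y)+P\cdot(x-y)}{\omega(P)}.$$
Moreover:
\begin{itemize}
\item[$(i)$] if $H(y)/|y|\to\kappa\in(0,+\infty)$ and $\mathcal W=\{x:x\cdot e\le c_\kappa(e)\hbox{ for all }e\in S^{N-1}\}$, then $u(t,tx)\to1$ uniformly on compact subsets of the interior of $\mathcal W$, and $u(t,tx)\to\theta$ uniformly on closed sets disjoint from $\mathcal W$;
\item[$(ii)$] if $H(y)\sim\mathcal H(|y|)$, where $\mathcal H\ge0$ is concave, unbounded and $\mathcal H(r)=o(r)$, then $T(x)\sim\mathcal H(|x|)/\omega(0)$ as $|x|\to+\infty$, and $\omega(0)=a(k(0)+\mu)/(a+\mu)<a$.
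\end{itemize}
\end{theorem}

\begin{remark}
In dimension $1$ these quantities are explicit. With $\ell_+=\pi/\sqrt{a+\mu}$ and $\ell_-=\pi/\sqrt\mu$, one has $n(\ell_++\ell_-)=L^*$ for some integer $n\ge1$. Then $k=k[b]$, where $b$ equals $a$ and $0$ on alternating intervals of lengths $\ell_+$ and $\ell_-$.
\end{remark}

Our last result quantifies the transition on both sides of $L^*$.

\begin{theorem}\label{thnear}
For $\lambda\ne L^*$ close to $L^*$, define $t_\lambda$ by $K(t_\lambda,0)+\mu t_\lambda=-\ln|\lambda-L^*|$. As $\lambda\uparrow L^*$, one has $\ln(\theta-\theta_\lambda)\sim-\mu t_\lambda$. As $\lambda\downarrow L^*$, the first time at which $\min v_\lambda(t,\cdot)=(1+\theta)/2$ is equivalent to $(1+\mu/a)\,t_\lambda$.
\end{theorem}

In the setting of Theorem~\ref{thomega}, this gives $\theta-\theta_\lambda=(L^*-\lambda)^{\mu/(\mu+k(0))+o(1)}$, with an exponent in $(0,1)$, and an ignition time equivalent to $|\ln(\lambda-L^*)|/\omega(0)$.

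\begin{remark}
We do not know whether $K(t,\cdot)/t$ converges for every $v_0$ when $N\ge2$. Lemma~\ref{lemk} gives a sufficient condition, and Theorems~\ref{thrate}, \ref{thT} and \ref{thnear} do not need this convergence. Sign-changing perturbations $h$ are covered only by Theorem~\ref{thrate}(a).
\end{remark}

\paragraph{Outline.} Section~\ref{secper} studies $v$ and the equation linearized around it. Theorem~\ref{thT} is proved in Section~\ref{secT}, Theorems~\ref{thrate} and~\ref{thomega} in Section~\ref{secspeed}, and Theorem~\ref{thnear} in Section~\ref{secnear}.

\section{The periodic equation at the critical period}\label{secper}

We extend $f$ by $0$ outside $[0,1]$ and call $\Lambda$ its Lipschitz constant. We set $g=f(\theta+\cdot)$ and $w=v-\theta$. Thus $\partial_tw=\Delta w+g(w)$ on $\T$, and $w(t):=w(t,\cdot)\to0$ uniformly.

\subsection{Asymptotic profiles}

By backward uniqueness, $w(t)\not\equiv0$ for all $t>0$, and we may define $\Phi(t)=w(t)/\|w(t)\|_{L^2(\T)}$. The next lemma uses the Dirichlet quotient, in the manner of \cite{AN,FS}.

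\begin{lemma}\label{lemw}
The limit $\mu$ exists in $(0,+\infty)$. The family $(\Phi(t))_{t\ge2}$ is relatively compact in $C^1(\T)$. Its limit set $\mathcal E$ as $t\to+\infty$ is compact and connected. Each $\phi\in\mathcal E$ changes sign, vanishes only on a null set, and solves
\begin{equation}\label{fucik}
\Delta\phi+a\phi^++\mu\phi=0\ \hbox{ on }\T.
\end{equation}
If $t_n\to+\infty$ and $\Phi(t_n)\to\phi$, then $\Phi(t_n+s)\to\phi$ in $C^1(\T)$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
{\it Step 1: exponential decay.} The function $w(t)$ changes sign for every $t>0$. Indeed, its mean is nondecreasing and tends to $0$, which excludes $w(t)\ge0$. If $w(t)\le0$, its mean would remain equal to a negative constant.

Since $g(w)\le\Lambda w^+$, the comparison principle gives $w(t+1)\le e^\Lambda e^\Delta w^+(t)-e^\Delta w^-(t)$. The heat kernel of $\T$ at time $1$ lies between two positive constants, and $\max w(t+1)>0$. Hence $\int w^-(t)\le C\int w^+(t)$. For large $t$, the nonnegative function $m(t)=-\int w(t)$ therefore satisfies
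$$-m'(t)=\int g(w)\ge\frac a2\int w^+\ge c\|w(t)\|_1\ge c\,m(t).$$
So $m(t)$ and $\int_t^\infty\|w\|_1$ decay exponentially. By parabolic smoothing, $\|w(t)\|_\infty\le Ce^{-ct}$.

{\it Step 2: the Dirichlet quotient.} By Step 1 and Assumption~\ref{assa}, the function $r=(g(w)-aw^+)/\|w\|_2$ satisfies $\|r(t)\|_2\to0$ and $\int_1^\infty\|r\|_2^2<+\infty$. Put
$$\mathcal R=\int_\T\big(|\nabla\Phi|^2-a(\Phi^+)^2\big)\ge-a,\qquad D=\Delta\Phi+a\Phi^++\mathcal R\Phi.$$
Both $D$ and $\partial_t\Phi$ are orthogonal to $\Phi$, and
$$(\ln\|w\|_2)'=-\mathcal R+\langle r,\Phi\rangle,\quad\partial_t\Phi=D+r-\langle r,\Phi\rangle\Phi,\quad\mathcal R'=-2\langle D,\partial_t\Phi\rangle\le-\|D\|_2^2+\|r\|_2^2.$$
Thus $\mathcal R$ has a finite limit $\mu$, and $D,\partial_t\Phi\in L^2((1,+\infty)\times\T)$. Moreover $(\ln\|w\|_2)'\to-\mu$, so $\mu>0$ by Step 1.

As $\|w(t-1)\|_2\le C\|w(t)\|_2$ for $t\ge2$, parabolic estimates bound $\Phi(t)$ in $C^{1,1/2}(\T)$. In particular $\|w\|_\infty$ and $\|w\|_2$ are comparable, and $\mathcal E$ is compact and connected. The square integrability of $\partial_t\Phi$ and $D$ gives the last assertion and \eqref{fucik}. Integrating \eqref{fucik} shows that $\phi$ changes sign. Finally, $\phi$ is a nonzero solution of a Schr\"odinger equation with bounded potential, so its zero set is null by unique continuation \cite{FG}.
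\end{proof}

\subsection{The linearized equation}

We recall standard facts on $k[b](P)$, see e.g. \cite{BH}. It is convex in $P$. If $\psi>0$ is the principal eigenfunction, integration gives $k[b](P)=|P|^2+\int b\psi/\int\psi$. The eigenvalue is algebraically simple. By the implicit function theorem, it is therefore real-analytic in $(P,b)\in\R^N\times L^q(\T)$ for $N+1\le q<+\infty$, and so is the normalized eigenfunction, with values in $W^{2,q}(\T)$. In particular,
\begin{equation}\label{Kbounds}
|P|^2\le\partial_tK(t,P)\le|P|^2+a,\qquad\frac{|d|^2}{4t}-at\le K^*(t,d)\le\frac{|d|^2}{4t}.
\end{equation}
It follows that $K^*$ and $J$ are nonincreasing in time, and that the supremum defining $K^*(t,d)$ is attained where $|P|\le|d|/t+\sqrt a$. The convex functions $K(t,\cdot)/t$ are locally Lipschitz, uniformly in $t$.

For $\phi\in\mathcal E$, let $b_\phi=a\one_{\{\phi>0\}}$ and $k_\phi=k[b_\phi]$. Since $\{\phi=0\}$ is null, the map $\varphi\mapsto a\one_{\{\varphi>0\}}$ from $C(\T)$ to $L^q(\T)$ is continuous at each point of $\mathcal E$.

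\begin{lemma}\label{lemk}
Every sequence $t_n\to+\infty$ has a subsequence along which $K(t_n,\cdot)/t_n$ converges locally uniformly. Each such limit $k$ is convex and real-analytic, and $|P|^2<k(P)<|P|^2+a$. If $N\ge2$, then $k$ is constant on only finitely many spheres $\{|P|=\kappa\}$ with $0<\kappa\le\lambda^*$. If $\mathcal E$ is countable up to translations, in particular if $v_0$ depends on one coordinate only, then $K(t,\cdot)/t$ converges.
\end{lemma}

\begin{proof}
Along a subsequence, the time averages of the Dirac masses at $\Phi(s)$, $2\le s\le t_n$, converge to a probability measure $\mathfrak m$ on $\mathcal E$. By the continuity just noted, $K(t_n,\cdot)/t_n\to k=\int k_\phi\,d\mathfrak m(\phi)$. The strict bounds hold because each $\phi$ changes sign. Since $\{b_\phi\}$ is compact in $L^q$, the $k_\phi$ have uniformly bounded holomorphic extensions to a common neighborhood of each $P$. So $k$ is analytic.

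Let $N\ge2$. We use the large drift argument of \cite{BHN}. Let $\psi$ be the principal eigenfunction for $b=b_\phi$ and $P=re$, with $\|\psi\|_2=1$. Write $\ell=k_\phi(re)-r^2$, and let $\overline b$ be the mean of $b$. Testing the equation with $\chi^2/\psi$, where $e\cdot\nabla\chi=0$, gives
$$\ell\int\chi^2\ge\int\big(b\chi^2-|\nabla\chi|^2\big).$$
The choice $\chi=1$ yields $\ell\ge\overline b$. If $b$ has a nonzero Fourier coefficient at a frequency $n\ne0$ orthogonal to $e$, the choice $\chi=1+\e\cos(n\cdot x+\alpha)$, with suitable $\alpha$ and small $\e$, yields $\inf_r\ell>\overline b$.

Now let $e=e_2$ be orthogonal to no nonzero frequency of $\T$. Testing with $\psi$ gives $\int|\nabla\psi|^2\le a$. Any $L^2$ limit of $\psi$ as $r\to+\infty$ is annihilated by $e_2\cdot\nabla$, hence is constant. Thus $\ell=\int b\psi/\int\psi\to\overline b$.

No $b_\phi$ is constant, so some frequency $n\neq0$ occurs in $b_\phi$ for a set of $\phi$ of positive $\mathfrak m$-measure. Take a unit vector $e_1\perp n$. Then $\liminf_{r\to+\infty}(k(re_1)-k(re_2))>0$. This analytic function of $r\in\R$ has therefore finitely many zeros in $[0,\lambda^*]$.

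Lastly, $\phi\mapsto k_\phi(P)$ is translation invariant and continuous on the connected set $\mathcal E$. It is constant if it takes countably many values. In one variable, a sign-changing solution of \eqref{fucik} consists of alternating sine arcs of lengths $\pi/\sqrt{a+\mu}$ and $\pi/\sqrt\mu$. It is unique up to translations and positive factors.
\end{proof}

We say that $b\in L^\infty((0,+\infty)\times\T)$ is \emph{admissible} if $\|b(t)-a\one_{\{w(t)>0\}}\|_{L^1(\T)}\to0$ as $t\to+\infty$. By Lemma~\ref{lemw},
\begin{equation}\label{adm}
a\one_{\{w(t)>\beta e^{-(\mu+\eta)t}\}}\ \hbox{ is admissible for all $\beta\in\R$ and $\eta>0$}.
\end{equation}

\begin{lemma}\label{lempsi}
Let $b$ be admissible and $\eta,M>0$. There is $C$ such that, for $|P|\le M$, every solution $\psi\ge0$ of
\begin{equation}\label{eqpsi}
\partial_t\psi=\Delta\psi-2P\cdot\nabla\psi+(|P|^2+b)\psi\ \hbox{ on }\T
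\end{equation}
with $\int\psi(0)=1$ satisfies $|\ln\psi(t,x)-K(t,P)|\le\eta t+C$ for all $t\ge1$ and $x\in\T$.
\end{lemma}

\begin{proof}
By the heat kernel bounds on $\T$, $\ln\psi(t,x)=\ln\int\psi(t)+O(1)$ for $t\ge1$. Fix $S>0$, and let $\psi_s$ be the solution equal to $1$ at time $s\ge1$. By comparison,
$$\ln\int\psi(s+S)-\ln\int\psi(s)=\ln\int\psi_s(s+S)+O(1).$$
Suppose that $s_n\to+\infty$, $P_n\to P$ and $\Phi(s_n)\to\phi$. Then $b(s_n+\cdot)\to b_\phi$ in $L^q((0,S)\times\T)$. So $\psi_{s_n}(s_n+S)$ converges to the corresponding solution with coefficient $b_\phi$. That solution is $e^{Sk_\phi(P)+O(1)}$, by comparison with multiples of the principal eigenfunction. Also $K(s_n+S,P_n)-K(s_n,P_n)\to Sk_\phi(P)$.

All the terms $O(1)$ are bounded independently of $S$, $\psi$, $|P|\le M$ and $\phi\in\mathcal E$. By compactness, for $s$ large, the increment of $\ln\int\psi-K(\cdot,P)$ over $[s,s+S]$ is bounded in modulus by a constant $C'$ independent of $S$. Take $S=C'/\eta$ and sum the increments.
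\end{proof}

We now pass to the whole space. We shall use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following form. Suppose that $Z_n\ge0$, $t_n\to+\infty$ and $t_n^{-1}\ln\int Z_ne^{P\cdot x}dx\to k(P)$ for all $P$, with $k$ finite and differentiable. Then, for all $d\in\R^N$ and $r>0$,
\begin{equation}\label{GE}
\liminf_{n\to+\infty}\frac1{t_n}\ln\int_{|x-t_nd|<rt_n}Z_n\,dx\ge-k^*(d),
\end{equation}
where $k^*$ is the Legendre transform of $k$.

\begin{lemma}\label{lemzeta}
Let $b$ be admissible, $0\le h\le1$, $h\not\equiv0$, and let $\zeta$ solve $\partial_t\zeta=\Delta\zeta+b\zeta$ in $\R^N$ with $\zeta(0)=h$. Let $\eta>0$.
\begin{itemize}
\item[$(i)$] There is $C$ such that $J(t,x)\le(1+\eta)\ln^+(1/\zeta(t,x))+\eta t+C$ for all $t\ge1$ and $x\in\R^N$.
\item[$(ii)$] For all large $t$ and all $x$ with $J(t,x)\le\mu t$, there is $x'$ such that $|x'-x|\le\eta t$ and $\zeta(t,x')\ge e^{-J(t,x)-\eta t}$.
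\end{itemize}
\end{lemma}

\begin{proof}
Write $\zeta(t,x)=\sum_{y\in\LL}e^{-H(y)}Z_y(t,x-y)$, where $Z_y$ solves the same equation with a nonnegative datum of mass $|\mathcal C|$ supported in $\overline{\mathcal C}$. The periodization of $Z_y(t,x)e^{P\cdot x}$ solves \eqref{eqpsi}, so Lemma~\ref{lempsi} applies to it.

Fix a small $\sigma>0$. If $M$ is large, $t\ge1$ and $|d|\ge Mt$, the Gaussian bound and \eqref{Kbounds} give $Z_y(t,d)\le Ce^{-(1-\sigma)|d|^2/4t}\le Ce^{-(1-\sigma)K^*(t,d)}$. If $|d|\le Mt$, Lemma~\ref{lempsi} with the maximizing $P$ gives $Z_y(t,d)\le Ce^{\sigma t-K^*(t,d)}$. As $K^*\ge-at$, in both cases $Z_y(t,d)\le Ce^{(1+a)\sigma t-(1-\sigma)K^*(t,d)}$. Since $H\ge0$,
$$\zeta(t,x)\le Ce^{(1+a)\sigma t-(1-2\sigma)J(t,x)}\sum_{y\in\LL}e^{-\sigma K^*(t,x-y)}\le Ct^{N/2}e^{(1+2a)\sigma t-(1-2\sigma)J(t,x)}.$$
This proves $(i)$ if $\sigma$ is small enough.

Suppose that $(ii)$ fails along $(t_n,x_n)$ with $t_n\to+\infty$. Let $y_n\in\LL$ realize $J(t_n,x_n)$. By \eqref{Kbounds} and Lemma~\ref{lemk}, we may assume that $(x_n-y_n)/t_n\to d$ and $K(t_n,\cdot)/t_n\to k$. Then $K^*(t_n,x_n-y_n)/t_n\to k^*(d)$. By Lemma~\ref{lempsi}, \eqref{GE} applies to $Z_{y_n}(t_n,\cdot)$. With $r=\eta/2$, it provides points $x_n'$ such that, for large $n$, $|x_n'-x_n|\le\eta t_n$ and
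$$\zeta(t_n,x_n')\ge e^{-H(y_n)-t_nk^*(d)-o(t_n)}=e^{-J(t_n,x_n)-o(t_n)}.$$
This is a contradiction.
\end{proof}

\section{Spreading properties: proof of Theorem~\ref{thT}}\label{secT}

The function $z=u-v$ takes values in $[0,1]$ and solves $\partial_tz-\Delta z=g(w+z)-g(w)$. Fix $0<\eta<\min(1,a,\mu)/4$ and put $\gamma(t)=e^{-(\mu+\eta)t}$. Choose $\delta\in(0,\rho/2)$ such that $|g'-a|\le\eta$ on $(0,2\delta]$. Then choose $t_0\ge2$ such that
\begin{equation}\label{deft0}
\|w(t)\|_\infty\le e^{-(\mu-\eta/2)t}\le\delta\quad\hbox{for }t\ge t_0.
\end{equation}
With $G(Z)=(w+Z)^+-w^+$, we have
\begin{equation}\label{ineqz}
(a-\eta)G(z)\le\partial_tz-\Delta z\le(a+\eta)G(z)\quad\hbox{wherever $t\ge t_0$ and $z\le\delta$},
\end{equation}
and, for $Z\ge0$,
\begin{equation}\label{ineqG}
\max\big\{Z\one_{\{w>0\}},\,(Z-\|w(t)\|_\infty)^+\big\}\le G(Z)\le Z\one_{\{w+Z>0\}}.
\end{equation}
Constants $C$ may depend on $\eta$, whereas $C_0$ and $C_1$ do not. Note that $\tau$ is globally Lipschitz, and that seeds exist because $J$ is finite and nonincreasing in time.

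\subsection{The upper estimate}

Since $g(s)$ may exceed $as$, linear supersolutions are valid only where $z$ is small. The following Liouville property will keep $z$ small where we need it. The modified front in its proof is in the spirit of \cite{HaR}.

\begin{lemma}\label{liouville}
Let $|P|\le\lambda^*$ and $\omega_0>|P|^2+a$. If $\partial_tU=\Delta U+g(U)$ and $0\le U\le\min\{1-\theta,\,2e^{\omega_0t-P\cdot x}\}$ in $(-\infty,0]\times\R^N$, then $U\equiv0$.
\end{lemma}

\begin{proof}
If $P=0$, pick $a'\in(a,\omega_0)$. For very negative times $s<t$, we have $g(U)\le a'U$, so $U(t,\cdot)\le2e^{\omega_0s+a'(t-s)}$. Letting $s\to-\infty$ gives $U\equiv0$.

Let now $P=pe$ with $p>0$ and $|e|=1$. Choose $p'\in(0,p)$ and $\sigma>0$ such that $p'+\sigma<p$ and $c+\sigma<\omega_0/p$, where $c=p'+a/p'>c^*$. The front $U_c$ connecting $\theta$ to $1$ with speed $c$ satisfies $U_c'=-Q(U_c-\theta)$, where
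$$Q>0\ \hbox{ and }\ Q'+g/Q=c\ \hbox{ on }(0,1-\theta),\qquad Q(s)/s\to p'\ \hbox{ as }s\to0^+,$$
see \cite{AW,U}. Let $V=1-\theta$ on $(-\infty,0]$ and $V'=-Q(V)-\sigma V$ on $(0,+\infty)$. On the latter interval,
$$V''+(c+\sigma)V'+g(V)=-\sigma V\,g(V)/Q(V)\le0.$$
As $V$ decays at the rate $p'+\sigma<p$, there is $r_0$ such that $\min\{1-\theta,2e^{-pr}\}\le V(r-r_0)$ for all $r\in\R$. By comparison, for $s<t\le0$,
$$U(t,x)\le V\big(x\cdot e-r_0-\omega_0s/p-(c+\sigma)(t-s)\big).$$
The right-hand side tends to $0$ as $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of the second limit in Theorem~$\ref{thT}$]
{\it Step 1: two linear barriers.} Let $b=\Lambda$ for $t<t_0$ and $b=a\one_{\{w>-2\gamma\}}$ for $t\ge t_0$. This coefficient is admissible by \eqref{adm}. Let $\zeta$ solve $\partial_t\zeta=\Delta\zeta+(b+\eta)\zeta$ with $\zeta(0)=h$. Then $z(t_0)\le\zeta(t_0)$, and $z\le e^{\Lambda t}\zeta$ for all $t$. Define on $\R\times\R^N$
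$$I(t,x)=\inf_{\hbox{\scriptsize seeds }(s,y)}\ \max_{|P|\le\lambda^*}\big(\mu s+P\cdot(x-y)-(|P|^2+a)(t-s)\big)\ge-at.$$
The affine functions of $(t,x)$ in this formula have their gradients in the compact convex set
$$\mathcal D=\{(-\omega_0,P):|P|^2+a\le\omega_0\le\lambda^{*2}+a\}.$$
This property means that their increments are bounded by the support function of $\mathcal D$. It is therefore preserved by suprema, infima and mollification. In particular $\partial_tI\le-a$. Since $I(T(x),x)\ge0$ by the definition of $T$, we get
\begin{equation}\label{IT}
I(t,x)\ge a(T(x)-t)\quad\hbox{for }t\le T(x).
\end{equation}
If $s=\max\{t,J(t,x)/\mu\}$, then $(s,x)$ is a seed, so $I(t,x)\le\mu s+\lambda^*c^*(s-t)$. Lemma~\ref{lemzeta}$(i)$, applied to $e^{-\eta t}\zeta$, then shows that for every $\beta>0$,
\begin{equation}\label{seedest}
t\ge1\ \hbox{ and }\ \zeta(t,x)\ge\beta\gamma(t)\quad\Longrightarrow\quad I(t,x)\le(\mu+C_0\eta)t+C_\beta,
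\end{equation}
with $C_0=(\mu+\lambda^*c^*)(1+5/\mu)$.

Let $I_R$ be a space-time mollification of $I$ at scale $R$. Its gradient lies in $\mathcal D$, while $|I_R-I|\le CR$ and $|D^2I_R|\le C/R$. For $B>0$, set
$$\Psi=B\exp\big((C_0+4)\eta t-I_R\big).$$
This function increases with $t$. For $R$ large, it satisfies $\partial_t\Psi-\Delta\Psi\ge(a+2\eta)\Psi$.

{\it Step 2: choice of $R$.} We claim that one can choose such an $R$, and $t_1>t_0$, so that for all $B>0$ and $t'\ge t_1$,
\begin{equation}\label{improve}
z\le2\Psi+\gamma\ \hbox{ in }[t_0,t']\times\R^N\quad\Longrightarrow\quad z(t',x)\le\delta/2\ \hbox{ wherever }\Psi(t',x)\le1.
\end{equation}
Otherwise there are counterexamples $(R_n,B_n,t'_n,x_n)$ with $R_n,t'_n\to+\infty$. Along a subsequence, the functions $\ln\Psi_n(t'_n+t,x_n+x)-\ln\Psi_n(t'_n,x_n)$ converge locally uniformly to $\omega_0t-P\cdot x$, with $|P|\le\lambda^*$ and $\omega_0\ge|P|^2+a+4\eta$. By parabolic estimates and since $w\to0$, we may also assume that $z(t'_n+\cdot,x_n+\cdot)$ converges to a solution $U$ as in Lemma~\ref{liouville}. But $U(0,0)\ge\delta/2$, a contradiction.

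{\it Step 3: choice of $B$.} Let $\beta=\eta/a<1$. By \eqref{seedest}, $\Psi\ge Be^{-\mu t-C}$ wherever $t\ge t_0$ and $\zeta\ge\beta\gamma$. Since $\zeta(t_0)$ is bounded, for $B$ large we have $\zeta\le\beta\Psi$ on the parabolic boundary of the open set $\{t>t_0,\ \zeta>\beta\gamma\}$. In this set $\partial_t\zeta-\Delta\zeta\le(a+\eta)\zeta$. The maximum principle yields
\begin{equation}\label{zetaPsi}
\zeta\le\beta\max\{\gamma,\Psi\}\quad\hbox{for }t\ge t_0.
\end{equation}
At the points of $[t_0,t_1]\times\R^N$ where $z>\delta/2$, we have $\zeta\ge e^{-\Lambda t_1}\delta/2$. By \eqref{seedest} with another $\beta$, we may increase $B$ so that $\Psi>1$ at all these points.

{\it Step 4: comparison.} By \eqref{zetaPsi}, the function $\overline z=\zeta+\Psi$ is at most $2\Psi+\gamma$ for $t\ge t_0$. Moreover,
$$\partial_t\overline z-\Delta\overline z\ge(b+\eta)\zeta+(a+2\eta)\Psi\ge(a+\eta)G(\overline z)\quad\hbox{for }t\ge t_0.$$
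Indeed, where $\Psi\le\gamma$ we have $\overline z\le2\gamma$, so $(a+\eta)G(\overline z)\le(b+\eta)\overline z$ by \eqref{ineqG}. Where $\Psi>\gamma$ we have $a\zeta\le\eta\Psi$, so $(a+\eta)\overline z\le\eta\zeta+(a+2\eta)\Psi$.

Let $t'$ be the supremum of the times $s$ such that $z\le\delta$ on $\{t_0\le t\le s,\ \Psi\le1\}$. By Step 3, $t'\ge t_1$. Where $\Psi\ge1$, we have $z\le1\le\overline z$. By \eqref{ineqz} and the comparison principle in $\{\Psi<1\}$, it follows that $z\le\overline z$ in $[t_0,t')\times\R^N$. If $t'$ were finite, the conclusion of \eqref{improve} would hold. As $\Psi$ increases with $t$ and $\partial_tz$ is bounded for $t\ge1$, this would contradict the definition of $t'$.

Hence $0\le z\le2\Psi+\gamma$ for all $t\ge t_0$. If $T(x)\ge(1+\e)t$, then \eqref{IT} gives $\Psi(t,x)\le Ce^{((C_0+4)\eta-a\e)t}$. It remains to choose $\eta<a\e/(C_0+4)$.
\end{proof}

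\subsection{The lower estimate}

\begin{proof}[Proof of the first limit in Theorem~$\ref{thT}$]
{\it Step 1: from the level $\delta$ to the level $1$.} Fix $c\in(0,c^*)$ and $\alpha<\theta$ with $c^*(\alpha)>c$. By \cite{AW}, for $R_0$ large, the solution $\underline u$ which starts from $(1+\theta)/2$ in $B_{R_0}$ and from $\alpha$ elsewhere tends to $1$ uniformly in $\{|x|\le ct\}$.

If $s\ge1$ and $z(s,y)\ge\delta$, the gradient bound on $z$ gives $u(s,\cdot)\ge\theta-\|w(s)\|_\infty+(\delta/2)\one_{B_r(y)}$ with a fixed $r>0$. Since $a>0$, the solution starting from $\theta+(\delta/2)\one_{B_r}$ tends to $1$ locally uniformly \cite{AW}. By continuous dependence and $u\ge v$, there are therefore $S>0$ and $t_1\ge t_0$ such that
$$s\ge t_1\ \hbox{ and }\ z(s,y)\ge\delta\quad\Longrightarrow\quad u(s+S+\cdot,y+\cdot)\ge\underline u.$$
Set $\Theta(x)=\inf\{s+|x-y|/c^*:s\ge t_1,\ z(s,y)\ge\delta\}$. Then $u(t,x)\to1$ uniformly as $t-(c^*/c)\Theta(x)\to+\infty$. As $c$ and $\eta$ are arbitrary, it suffices to prove that
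\begin{equation}\label{goal}
\Theta\le(1+C_1\eta)T+C\quad\hbox{in }\R^N.
\end{equation}
Fix $x_1\in\R^N$, a real number $\Theta_1\le\Theta(x_1)$ and a seed $(s,y)$. No constant below depends on them. We have $z<\delta$ in the cone
$$\mathcal K=\{(t,x):t\ge t_1,\ t+|x-x_1|/c^*<\Theta_1\}.$$

{\it Step 2: the first stage.} Let now $b=-\Lambda$ for $t<t_1$ and $b=a\one_{\{w>0\}}$ for $t\ge t_1$. Let $\zeta$ solve $\partial_t\zeta=\Delta\zeta+(b-\eta)\zeta$ with $\zeta(0)=h$. Then $z(t_1)\ge\zeta(t_1)$. By \eqref{ineqz} and \eqref{ineqG},
$$\partial_tz-\Delta z-(b-\eta)z\ge-(\Lambda+a)\one_{\mathcal K^c}\quad\hbox{for }t\ge t_1.$$
For $R\ge2N\lambda^*/\eta$, the function
$$\chi=\frac{2(\Lambda+a)}\eta\exp\Big(\lambda^*c^*(t-\Theta_1)+\lambda^*\sqrt{R^2+|x-x_1|^2}\Big)$$
satisfies $\partial_t\chi-\Delta\chi-(b-\eta)\chi\ge\eta\chi/2\ge(\Lambda+a)\one_{\mathcal K^c}$ for $t\ge t_1$. Hence $z+\chi\ge\zeta$ for $t\ge t_1$.

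Let $s'=\max\{t_2,\mu s/(\mu-3\eta)\}$, where $t_2\ge t_1$ is a large constant. Then $J(s',y)\le(\mu-3\eta)s'$. Lemma~\ref{lemzeta}$(ii)$, applied to $e^{\eta t}\zeta$, gives a point $y'$ with
$$|y'-y|\le\eta s',\qquad z(s',y')+\chi(s',y')\ge e^{-(\mu-\eta)s'}.$$
Put $d=|x_1-y'|$, $\tau'=\tau(d,\mu s')$ and $\vartheta=1-2\eta/a$. Since $\tau$ is Lipschitz, \eqref{goal} will follow from
\begin{equation}\label{goal2}
\Theta_1\le s'+\tau'/\vartheta+C.
\end{equation}
If $\chi(s',y')\ge\frac12e^{-(\mu-\eta)s'}$, then $\Theta_1\le s'+(\mu s'+\lambda^*d)/(\lambda^*c^*)+C\le s'+\tau'+C$, and we are done. Otherwise $z(s',y')\ge\frac12e^{-(\mu-\eta)s'}$, and the Harnack inequality gives a constant $c_R>0$ such that
\begin{equation}\label{harnack}
z(s'+1,\cdot)\ge c_R\,e^{-(\mu-\eta)s'}\quad\hbox{in }B_R(y').
\end{equation}

{\it Step 3: the second stage.} Let $p$ realize the maximum defining $\tau'$, so that $\mu s'+pd=(p^2+a)\tau'$. The first order condition reads $d\ge2p\tau'$, with equality if $p<\lambda^*$. Hence $0<\mu s'\le(a-p^2)\tau'$, and the number $\tau_1=\mu s'/(a-p^2)\in(0,\tau']$ satisfies
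$$d=2p\tau_1+c^*(\tau'-\tau_1).$$
Set $q=\vartheta p$, $\tau_2=\tau_1/\vartheta$ and $\sigma=a-2\eta-q^2$. Then $\sigma\ge\vartheta(a-p^2)>0$ and $\sigma\tau_2\ge\mu s'$.

Let $\varphi(Y)=(1-|Y|^2/R^2)^3$ in $B_R$. With $\ell=1-|Y|^2/R^2$, one has
$$\frac{\Delta\varphi}\varphi=\frac1{R^2}\Big(\frac{24(1-\ell)}{\ell^2}-\frac{6N}\ell\Big).$$
We take $R$ so large that this is at least $-\eta/2$ in $B_R$. It is at least $a$ where $\varphi\le\varphi_0$, for some $\varphi_0>0$. Write $x_1-y'=de$ with $|e|=1$, and $Y=x-y'-2qte$. In the tube $\{(s'+1+t,x):0\le t\le\tau_2,\ |Y|\le R\}$, define
$$\underline z(s'+1+t,x)=c_Re^{-\lambda^*R}\,e^{-(\mu-\eta)s'+\sigma t}\,e^{-qe\cdot Y}\varphi(Y).$$
A direct computation gives $\partial_t\underline z-\Delta\underline z=(a-2\eta-\Delta\varphi/\varphi)\underline z$. This is nonpositive where $\varphi\le\varphi_0$. Where $\varphi>\varphi_0$, \eqref{deft0} gives $\eta\underline z/2\ge a\|w\|_\infty$ if $t_2$ is large. In both cases,
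$$\partial_t\underline z-\Delta\underline z\le(a-\eta)(\underline z-\|w\|_\infty)^+\le(a-\eta)G(\underline z).$$
If the tube were contained in $\mathcal K$, then \eqref{ineqz} and \eqref{harnack} would give $z\ge\underline z$ in it. At $t=\tau_2$ and $Y=0$ we would get $z\ge c_Re^{-\lambda^*R}e^{\eta s'}>1$ for $t_2$ large, which is impossible. So some point of the tube lies outside $\mathcal K$. Since $2q\le c^*$ and $2q\tau_2=2p\tau_1\le d$, we obtain
$$\Theta_1\le\max_{0\le t\le\tau_2}\Big(s'+1+t+\frac{d-2qt+R}{c^*}\Big)=s'+1+\tau_2+\tau'-\tau_1+\frac R{c^*}.$$
This gives \eqref{goal2} and completes the proof of Theorem~\ref{thT}.
\end{proof}

\section{Spreading speeds and spreading sets}\label{secspeed}

\subsection{Proof of Theorem~\ref{thrate}}

Let $h\ge0$, $h\not\equiv0$ and $X_T(t,e)=\sup\{x\cdot e:T(x)<t\}$. By Theorem~\ref{thT}, the ratios $X(t,e)/t$ and $X_T(t,e)/t$ have the same upper limit and the same lower limit.

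\smallskip
{\it Step 1: upper bound, and proof of {\rm(a)}.} Assume only that $\liminf H(y)/|y|\ge\kappa$. Fix $e$ and put
$$\kappa'=\min\{\kappa,\kappa^*(e)\},\qquad\sigma=\frac{\ok(\kappa'e)+\mu}{\kappa'}\ge c^*+\frac\mu{\lambda^*}.$$
Let $p\in(0,\lambda^*]$ solve $p\sigma=p^2+a+\mu$, so that $c_\kappa(e)=p+a/p$. If $T(x)<t$, there is a seed $(s,y)$ with $s<t$ and
\begin{equation}\label{C}
q|x-y|\le(q^2+a)(t-s)-\mu s\quad\hbox{for all }q\in[0,\lambda^*].
\end{equation}
For $0<r<\kappa'$ we have $H\ge r|\cdot|-C_r$, hence $r\,y\cdot e\le K(s,re)+\mu s+C_r$. Letting $r\uparrow\kappa'$, we get, uniformly over such seeds,
\begin{equation}\label{A}
y\cdot e\le\frac{K(s,\kappa'e)+\mu s}{\kappa'}+o(t)\le\sigma s+o(t).
\end{equation}
Together with \eqref{C} for $q=p$, this gives $p\,x\cdot e\le(p^2+a)t+o(t)$. Thus $\limsup X_T(t,e)/t\le c_\kappa(e)$.

Under the hypotheses of (a), apply this with $\kappa=\kappa^*$ to the solution with datum $v(0,\cdot)+h^+\ge u_0$. Here $h^+\not\equiv0$, since $u\to1$ locally. Using finite nets of directions, we find that $\{T<t\}$ lies in a ball of radius $c^*t+o(t)$ centered at $0$. Theorem~\ref{thT} then gives $\limsup_{t\to+\infty}\sup_{|x|\ge ct}u\le\theta$ for every $c>c^*$. With \eqref{lowGH}, this proves (a).

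\smallskip
{\it Step 2: proof of {\rm(b)}.} Since $\tau(d,m)\le m/a+d/c^*$, any fixed seed gives $T(x)\le|x|/c^*+C$. This settles the case $\kappa\ge\kappa^*(e)$.

Let $\kappa<\kappa^*(e)$, so that $\kappa'=\kappa$ and $p<\lambda^*$. Choose $s_n\to+\infty$ such that $K(s_n,\cdot)/s_n\to k$ and $k(\kappa e)=\ok(\kappa e)$. The convex function $r\mapsto k(re)+\mu-\sigma r$ vanishes at $\kappa$ and is negative at $\lambda^*>\kappa$. Hence $d=\nabla k(\kappa e)$ satisfies $d\cdot e<\sigma$. Let $y_n^0\in\LL$ be at bounded distance from $(\sigma-d\cdot e)s_ne$, and put $y_n=y_n^0+s_nd$. Then $y_n\cdot e=\sigma s_n+O(1)$ and
$$\frac{J(s_n,y_n)}{s_n}\le\kappa(\sigma-d\cdot e)+\kappa\,d\cdot e-k(\kappa e)+o(1)=\mu+o(1).$$
So there are seeds $(s_n+o(s_n),y_n)$. Put $\tau_n=\mu s_n/(a-p^2)$ and $x_n=y_n+2p\tau_ne$. Since $a-p^2+2pq\le q^2+a$, we have $\tau(2p\tau_n,\mu s_n)\le\tau_n$. Therefore
$$T(x_n)\le s_n+\tau_n+o(s_n),\qquad p\,x_n\cdot e=(p^2+a)(s_n+\tau_n)+O(1).$$
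This proves (b).

\smallskip
{\it Step 3: proof of {\rm(c)}.} Let $\kappa<\kappa^*$, and suppose that $u$ spreads with some speed $c$. Then $X_T(t,e)/t\to c$ for every $e$. By (b), $c_\kappa\equiv c>c^*$. Hence $\kappa<\kappa^*(e)$ for all $e$, and $\ok(\kappa e)$ does not depend on $e$.

Fix $e$. For each large $t$, choose $x$ with $T(x)<t$ and $x\cdot e=ct+o(t)$, and a seed $(s,y)$ as in Step 1. Both \eqref{A} and the case $q=p$ of \eqref{C} must be equalities up to $o(t)$. The first fact gives $K(s,\kappa e)=s\ok(\kappa e)+o(t)$. The difference of the two sides of \eqref{C} is a quadratic polynomial in $q$ with coefficients $O(t)$. It is nonnegative on $[0,\lambda^*]$ and is $o(t)$ at the interior point $p$, so its derivative at $p$ is $o(t)$. Thus $|x-y|=2p(t-s)+o(t)$, and then
$$s=\frac{a-p^2}{a-p^2+\mu}\,t+o(t).$$
This holds for all large $t$, and $K$ is Lipschitz in time. So $K(t,\kappa e)/t$ converges to $\ok(\kappa e)$ as $t\to+\infty$.

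Consequently, every limit $k$ in Lemma~\ref{lemk} is constant on the sphere of radius $\kappa$. Fixing one such limit, we see that only finitely many $\kappa$ are possible.\qed

\subsection{Proof of Theorem~\ref{thomega}}

The assertion on profiles depending on one coordinate is part of Lemma~\ref{lemk}.

\smallskip
{\it Step 1: replacing $K(s,P)$ by $sk(P)$.} Let $\widetilde T$ be defined as $T$, with $sk(P)$ in place of $K(s,P)$. By \eqref{Kbounds}, in either definition a seed involves only displacements $d=y-y_0$ with $|d|\le2\sqrt{a+\mu}\,s$. For these and any $\eta>0$, we have $|K^*(s,d)-sk^*(d/s)|\le\eta s+C_\eta$. A seed $(s,y)$ for one definition thus gives a seed $(s+(\eta s+C_\eta)/\mu,y)$ for the other. Hence, for every $\e>0$, $|T-\widetilde T|\le\e\min\{T,\widetilde T\}+C_\e$. So Theorem~\ref{thT} holds with $\widetilde T$.

\smallskip
{\it Step 2: $\widetilde T=T_\infty$.} Fix $x$, $t>0$ and $y_0\in\LL$ with $H(y_0)<+\infty$. On $(0,t)\times\R^N$, consider the convex functions
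\begin{align*}
F_1(s,y)&=H(y_0)+\sup_P\big(P\cdot(y-y_0)-sk(P)\big)-\mu s,\\
F_2(s,y)&=\mu s+\max_{|Q|\le\lambda^*}\big(Q\cdot(x-y)-(|Q|^2+a)(t-s)\big).
\end{align*}
The inequality $F_1\le0$ makes $(s,y)$ a seed for $\widetilde T$, and $F_2\le0$ means that $s+\tau(|x-y|,\mu s)\le t$. For $\nu>0$, Fenchel duality gives
$$\inf_y(F_1+\nu F_2)=\max_{|P|\le\nu\lambda^*}\Big[H(y_0)+P\cdot(x-y_0)-s\big(k(P)+\mu(1-\nu)\big)-(t-s)\Big(\frac{|P|^2}\nu+a\nu\Big)\Big].$$
The bracket is concave in $P$ and affine in $s$. By the minimax theorem, $\inf_{s,y}(F_1+\nu F_2)\le0$ holds for all $\nu>0$ if and only if
\begin{equation}\label{dual}
H(y_0)+P\cdot(x-y_0)\le t\,\omega(P)\quad\hbox{for all }P\in\R^N.
\end{equation}
Both $F_1$ and $F_2$ are bounded below, and $F_2(s,x)<0$ for small $s$. By Lagrange duality, \eqref{dual} is therefore equivalent to $\inf\{F_1:F_2\le0\}\le0$. Finally, if $F_1(s,y)\le\e$, then $(s+\e/\mu,y)$ is a seed. It follows that $\widetilde T=T_\infty$.

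\smallskip
{\it Step 3: the two special cases.} The definition of $\omega$ gives $\omega(P)\ge\max\{c^*|P|,\,a\mu/(a+\mu)\}$, as well as the stated value of $\omega(0)$. Hence $\mathcal T(d,m)=\sup_P(m+P\cdot d)/\omega(P)$ is Lipschitz and positively homogeneous. For $m\ge0$, it satisfies $\mathcal T(d,m)\ge\max\{m/\omega(0),\,|d|/C\}$.

In case $(i)$, only the points $y=O(|x|)$ matter in the definition of $T_\infty(x)$. So $T_\infty(x)=j(x)+o(|x|)$, where $j(x)=\inf_{y\in\R^N}\mathcal T(x-y,\kappa|y|)$. The function $j$ is convex, positively homogeneous, and positive outside $0$. Thus $(i)$ holds with the convex body $\{j\le1\}$ in place of $\mathcal W$. By Theorem~\ref{thrate}(b) its support function is $c_\kappa$, so it equals $\mathcal W$.

In case $(ii)$, a lattice point nearest to $x$ gives $T_\infty(x)\le(1+o(1))\mathcal H(|x|)/\inf\omega$. We have $\inf\omega=\omega(0)$. Indeed, $k$ is even because the operators for $P$ and $-P$ are adjoint, so $k\ge k(0)$ by convexity. Next, the points $y$ which matter satisfy $|x-y|\le C\mathcal H(|x|)=o(|x|)$, and $H(y)\sim\mathcal H(|x|)$ for them by concavity. This gives the matching lower bound, and $T\sim T_\infty$ by Steps 1 and 2.\qed

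\section{Periods close to the critical one}\label{secnear}

\begin{proof}[Proof of Theorem~$\ref{thnear}$]
Let $\ell=\lambda/L^*$ and $\sigma=|\ell^2-1|$, so that $-\ln\sigma=K(t_\lambda,0)+\mu t_\lambda+O(1)$. We rescale as in \cite{GH}. The function $\widetilde v(t,x)=v_\lambda(\ell^2t,\ell x)$ solves $\partial_t\widetilde v=\Delta\widetilde v+\ell^2f(\widetilde v)$ on $\T$, with $\widetilde v(0)=v(0)$. Since $f\ge0$, the difference $\widetilde v-v$ has the sign of $\ell-1$. So $Y=|\widetilde v-v|$ solves
$$\partial_tY-\Delta Y=qY+\sigma g(w),\qquad Y(0)=0,\qquad q=\ell^2\,\frac{f(\widetilde v)-f(v)}{\widetilde v-v}.$$
Take $\eta$ small, and $\gamma$, $t_0$ as in Section~\ref{secT}. The source $g(w)$ is nonnegative, nontrivial near $t=0$, and decays exponentially. In particular $\sigma/C\le Y(t_0)\le C\sigma$.

For $\sigma$ small and $t\ge t_0$, as long as $Y\le\gamma$ we have
$$a\one_{\{w>\gamma\}}-2\eta\le q\le a\one_{\{w>-\gamma\}}+2\eta.$$
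Let $\psi_-$ and $\psi_+$ solve the homogeneous linear equations with these two coefficients and with $\psi_\pm(t_0)=1$. Since $\psi_+\ge1$ and $\|g(w)\|_\infty$ is integrable in time, $\sigma\psi_-/C\le Y\le C\sigma\psi_+$. By \eqref{adm} and Lemma~\ref{lempsi},
$$|\ln(Y/\sigma)-K(t,0)|\le3\eta t+C.$$
For $t\le t':=(1-5\eta/\mu)t_\lambda$, this implies $\ln(Y/\gamma)\le-\eta t_\lambda+C<0$ when $\sigma$ is small. By continuity, the estimate therefore holds up to time $t'$. It follows that $\min Y(t')$, $\max Y(t')$ and $\|w(t')\|_\infty$ are all of the form
\begin{equation}\label{size}
e^{-\mu t_\lambda+O(\eta t_\lambda)}
\end{equation}
for $\sigma$ small, with an implied constant independent of $\eta$. After time $t'$, we have $q\ge0$ as long as $\widetilde v\le\theta+\rho$, and then $\min Y$ is nondecreasing.

If $\lambda<L^*$, this remains true forever, since $\widetilde v\le v$. As $\min\widetilde v$ is also nondecreasing,
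$$\min Y(t')\le\theta-\theta_\lambda\le\max Y(t')+\|w(t')\|_\infty.$$
Letting $\lambda\uparrow L^*$ and then $\eta\to0$ proves the first assertion.

If $\lambda>L^*$, then $\|w\|_\infty$ falls below $\frac12\min Y(t')$ after a further time $O(\eta t_\lambda)$. Meanwhile $\max\widetilde v-\theta$ grows at most at the exponential rate $2\Lambda$, so it stays below $\rho$ if $\eta$ is small. Hence, at some time $t_\lambda+O(\eta t_\lambda)$, the function $\widetilde v-\theta$ is positive and of the form \eqref{size}, uniformly on $\T$. We compare it from above and below with solutions of $y'=\ell^2g(y)$. The remaining time for $\min\widetilde v$ to reach $(1+\theta)/2$ is then $(\mu/a+O(\eta))t_\lambda$. Since $\ell\to1$ and $\eta$ is arbitrary, the second assertion follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AN} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, {\it Comm. Pure Appl. Math.} 20 (1967), 207--229.
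\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} 30 (1978), 33--76.
\bibitem{BH} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, {\it Comm. Pure Appl. Math.} 55 (2002), 949--1032.
\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, {\it Comm. Math. Phys.} 253 (2005), 451--480.
\bibitem{DZ} A. Dembo, O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{ES} L.C. Evans, P.E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, {\it Indiana Univ. Math. J.} 38 (1989), 141--172.
\bibitem{FG} D.G. de Figueiredo, J.-P. Gossez, Strict monotonicity of eigenvalues and unique continuation, {\it Comm. Partial Differential Equations} 17 (1992), 339--346.
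\bibitem{FS} C. Foias, J.-C. Saut, Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds, {\it Indiana Univ. Math. J.} 33 (1984), 459--477.
\bibitem{GF} J. G\"artner, M.I. Freidlin, On the propagation of concentration waves in periodic and random media, {\it Soviet Math. Dokl.} 20 (1979), 1282--1286.
\bibitem{GH} T. Giletti, F. Hamel, Sharp thresholds between finite spread and uniform convergence for a reaction-diffusion equation with oscillating initial data, {\it J. Differential Equations} 262 (2017); arXiv:1510.06556.
\bibitem{GL} L. Girardin, K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, {\it Proc. London Math. Soc.} 119 (2019), 1279--1335.
\bibitem{GHR} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.
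\bibitem{HaR} K.P. Hadeler, F. Rothe, Travelling fronts in nonlinear diffusion equations, {\it J. Math. Biol.} 2 (1975), 251--263.
\bibitem{HN} F. Hamel, G. Nadin, Spreading properties and complex dynamics for monostable reaction-diffusion equations, {\it Comm. Partial Differential Equations} 37 (2012), 511--537.
\bibitem{HR} F. Hamel, L. Roques, Fast propagation for KPP equations with slowly decaying initial conditions, {\it J. Differential Equations} 249 (2010), 1726--1745.
\bibitem{HRo} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.
\bibitem{HS} F. Hamel, Y. Sire, Spreading speeds for some reaction-diffusion equations with general initial conditions, {\it SIAM J. Math. Anal.} 42 (2010), 2872--2911.
\bibitem{HoS} M. Holzer, A. Scheel, Accelerated fronts in a two-stage invasion process, {\it SIAM J. Math. Anal.} 46 (2014), 397--427.
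\bibitem{LXZ} X. Liang, L. Xu, T. Zhou, Spreading speeds for Fisher-KPP equations with slowly decaying initial data in an almost periodic setting, arXiv:2606.31553.
\bibitem{MBPS} S. Mirrahimi, G. Barles, B. Perthame, P.E. Souganidis, Singular Hamilton--Jacobi equation for the tail problem, arXiv:1007.2802.
\bibitem{U} K. Uchiyama, The behavior of solutions of some non-linear diffusion equations for large time, {\it J. Math. Kyoto Univ.} 18 (1978), 453--508.
\end{thebibliography}

\end{document}
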